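\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Li}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Wei}{\mathsf{Wei}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\B}{{}^{\omega}\omega}
\newcommand{\C}{{}^{\omega}2}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\conc}{{}^{\smallfrown}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}

\begin{document}

\title[Wadge-like reducibilities for Borel functions]{Good and bad Wadge-like reducibilities for Borel functions on the Baire space}
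\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separable metrizable spaces \(Y\) for which the Borel functions from the Baire space into \(Y\) are well-quasi-ordered by continuous reducibility. The main result is that the Borel functions into \(\omega\) are better-quasi-ordered, even if the reduction on the domain must be nonexpansive. In particular, the continuous Weihrauch degrees of single-valued Borel problems with values in \(\omega\) contain no infinite antichain and no infinite descending chain. The proof rests on a Ramsey-type theorem which allows one to guess the value of a Borel function at a point from its value at the shifted point. If instead \(Y\) is not discrete, then continuous reducibility is a complete \(\Sig^1_2\) preorder, already on functions of Baire class \(1\).
\end{abstract}

\subjclass[2020]{Primary 03E15; Secondary 03D30, 03E02, 06A07}
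\keywords{Wadge reducibility, continuous reducibility, Weihrauch reducibility, better-quasi-order, ultrafilter, complete preorder}

\maketitle

\section{Introduction}

Our base theory is \(\mathsf{ZFC}\). Let \(Y\) be a separable metrizable space and \(\F\) a set of self-maps of the Baire space \(\B\). For \(f,g\colon\B\to Y\), put
\[
f\leq_\F g\iff f=\tau\circ g\circ\sigma\text{ for some }\sigma\in\F\text{ and some continuous }\tau,
\]
where \(\tau\) need only be defined on the range of \(g\circ\sigma\). The basic cases are the class \(\Li\) of nonexpansive maps and the class \(\W\) of continuous maps. The preorder \(\leq_\W\) is called \emph{continuous reducibility}. Letting \(\tau\) also see the input, so that \(f(x)=\tau(x,g(\sigma(x)))\) with \(\sigma\) and \(\tau\) continuous, gives \emph{continuous Weihrauch reducibility} \(\leq_\Wei\) (see \cite{BGP}). For characteristic functions, \(\leq_\W\) is Wadge reducibility up to complementation.

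In the terminology of Motto Ros \cite{MR}, a preorder is \emph{good} if it is a well-quasi-order, \emph{bad} if it has an infinite antichain, and \emph{very bad} if it also has an infinite descending chain. For Borel sets, any class of reductions containing \(\Li\) gives a good hierarchy, whereas many natural classes not containing \(\Li\) give bad ones \cite{MR,MRS}. We locate the border between good and bad when sets are replaced by functions. The closest earlier results are the following.
\begin{enumerate}[(1)]
\item By a theorem of van Engelen, Miller and Steel \cite{vEMS}, the Borel functions with values in a fixed finite set are better-quasi-ordered, even with \(\tau\) the identity. The resulting degrees were described by Kihara and Montalb\'an \cite{KM}. Hertling \cite{He} described by forests the degrees of certain functions of low complexity with discrete range.
\item Carroy and Pequignot \cite{CP}, completing work of Carroy \cite{Ca}, proved that \(\leq_\W\) better-quasi-orders the \emph{continuous} functions with analytic zero-dimensional domain. They propose more general definable functions as a next step.
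\item The finer relation of topological embeddability is universal for analytic preorders already on continuous functions \cite{CPV}.
\end{enumerate}

The theorem in (1) needs a better-quasi-order on the values, so it does not apply to \(\omega\) with equality. Indeed, with \(\tau\) the identity the constant functions form an infinite antichain. The difficulty is therefore to find \(\tau\), which has to serve all points of the domain at once. This is a real issue even for locally constant functions, where goodness of \(\leq_\Li\) implies the following: in any sequence of countable graphs with at least one edge, there are \(m<n\) and a map from the vertices of the \(n\)-th graph to those of the \(m\)-th under which every edge of the latter is the image of an edge.

We obtain a dichotomy for the Borel functions from \(\B\) into \(Y\).
\begin{itemize}
\item If \(Y\) is discrete, they are better-quasi-ordered by \(\leq_\Wei\), and by \(\leq_\F\) for every class of reductions \(\F\supseteq\Li\) (Theorem~\ref{th:main} and Corollary~\ref{cor:discrete}).
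\item If \(Y\) is not discrete, then \(\leq_\W\) is a complete \(\Sig^1_2\) preorder and \(\leq_\Wei\) is universal for analytic preorders, in both cases already on functions of Baire class \(1\) (Theorem~\ref{th:wild}).
\end{itemize}
The first item is the main result. It says that the sufficient condition \(\F\supseteq\Li\) survives the passage from sets to arbitrary countable Borel partitions. The second item shows that this is optimal.

Section~\ref{sec:def} introduces a game in which the two players build \(\tau\) together. As in the Martin--Monk argument and in \cite{vEMS}, we then link infinitely many such games, but we must also supply the maps \(\tau\). They come from the guessing theorem of Section~\ref{sec:guess}. Its proof combines the solution of infinite hat puzzles by choice of representatives \cite{HT} with a construction of ultrafilters from independent functions in the style of Kunen \cite{Ku}. The two halves of the dichotomy are proved in Sections~\ref{sec:discrete} and~\ref{sec:nondiscrete}.

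\section{Definitions and preliminaries}\label{sec:def}

\subsection*{Basic notation}

We write \(\lh(s)\) for the length of a sequence, \(s\conc t\) for concatenation, and \([T]\) for the set of infinite branches of a tree \(T\). In any space of sequences, \(\Nb_s\) is the set of points extending \(s\). A map \(\sigma\colon\B\to\B\) is \emph{nonexpansive} if \(\sigma(x)\res n\) depends only on \(x\res n\). A \emph{class of reductions} is a set of self-maps of \(\B\) which contains the identity and is closed under composition. The definitions of \(\leq_\W\) and \(\leq_\Wei\) make sense for functions with arbitrary metrizable domains.

A finite or infinite sequence \(r\) of natural numbers is \emph{regressive} if \(r(m)\leq m\) for all \(m\) in its domain. For \(f,g\colon\B\to\omega\) we use the preorder
\[
f\leq^* g\iff f=\tau\circ g\circ\sigma\text{ for some }\sigma\in\Li\text{ and some regressive }\tau\in\B.
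\]

\subsection*{Better-quasi-orders}

Let \([\omega]^\omega\) be the space of infinite subsets of \(\omega\), and put \(Z^-=Z\setminus\{\min Z\}\). A preorder \(Q\) is a \emph{better-quasi-order} (\emph{bqo}) if there is no locally constant map \(Z\mapsto q_Z\) from \([\omega]^\omega\) to \(Q\) with \(q_Z\nleq q_{Z^-}\) for all \(Z\). Every bqo is good, and a preorder on the same set which contains a bqo is a bqo (see \cite{Pe}).

\subsection*{Borel families}

A family \((f_a)_{a\in\C}\) of functions from \(\B\) to \(Y\) is \emph{Borel} if \((a,x)\mapsto f_a(x)\) is Borel. In this case \(\{(a,b)\mid f_a\leq_\W f_b\}\) is \(\Sig^1_2\). Indeed, \(f\leq_\W g\) holds if and only if there are a continuous \(\sigma\) and a set \(E\) of pairs of basic open sets such that, for every \(x\):
\begin{itemize}
\item if \((V,V')\in E\) and \(g(\sigma(x))\in V\), then \(f(x)\in V'\);
\item there are pairs \((V,V')\in E\) with \(g(\sigma(x))\in V\) and \(V'\) of arbitrarily small diameter.
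\end{itemize}

\subsection*{The relabeling game}

Let \(f,g\colon\B\to\omega\). Round \(k\in\omega\) of the game \(G(f,g)\) goes as follows, where \(r'_{-1}=\emptyset\).
\begin{enumerate}[(a)]
\item Player II plays a finite regressive sequence \(r_k\supsetneq r'_{k-1}\) and, if \(k>0\), a number \(v(k-1)\).
\item Player I plays a finite regressive sequence \(r'_k\supseteq r_k\) and a number \(u(k)\).
\end{enumerate}
A run produces \(u,v\in\B\) and \(\tau=\bigcup_k r_k\). Player II wins if \(f(u)=\tau(g(v))\).

Interleaving a Banach--Mazur game with another game is a standard device (cf.\ \cite{Ke78}). Here it makes \(\tau\) independent of \(u\).

\begin{lemma}\label{lem:game}
If \(f\) and \(g\) are Borel and \(f\nleq^* g\), then I has a winning strategy in \(G(f,g)\).
\end{lemma}

\begin{proof}
Otherwise, by Borel determinacy \cite[Theorem 20.5]{Ke}, II has a winning strategy. Consider a position consistent with it, ending with a move of II whose sequence is \(r\), and a number \(n\). Consider the set of regressive \(\tau\in\B\) such that either \(r\not\subseteq\tau\), or there is \(r'\supseteq r\) for which the sequence played by II in reply to \((r',n)\) is an initial segment of \(\tau\). This set is dense and open in the compact space of regressive sequences. Fix a \(\tau\) which extends the first move of II and lies in all these countably many sets.

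Given \(u\in\B\), let I play \(u(k)\) in round \(k\), together with the first \(r'_k\), in a fixed enumeration, for which the reply of II is an initial segment of \(\tau\). The run produces this same \(\tau\) and some \(v=\sigma(u)\). Since \(v(k)\) depends only on \(u(0),\dots,u(k)\), we have \(\sigma\in\Li\). As II wins, \(f=\tau\circ g\circ\sigma\), a contradiction.
\end{proof}

\section{Guessing along the shift}\label{sec:guess}

Let \(\Omega\) be the Polish space of all \(x=(x_0,x_1,\dots)\) with \(x_j\in\pre{j+1}{\omega}\). We view \(x\) as an infinite triangular array with columns \(x_j\). A \emph{node} is a finite initial segment of an element of \(\Omega\). For a column \(a=h\conc b\) of length at least \(2\), where \(h\in\omega\), put \(a^-=b\). The \emph{shift} \(S\colon\Omega\to\Omega\) deletes the first row and the first column:
\[
Sx=(x_1^-,x_2^-,\dots).
\]
For a nonempty node \(s\) define \(s^-\) in the same way. Thus \(\lh(s^-)=\lh(s)-1\), \((s\conc a)^-=s^-\conc a^-\), and \((x\res(j+1))^-=(Sx)\res j\).

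\begin{definition}
A \emph{coherent system} assigns to each node \(s\) an ultrafilter \(U_s\) on \(\pre{\lh(s)+1}{\omega}\), so that \(U_\emptyset\) is nonprincipal and, for \(s\neq\emptyset\), the map \(a\mapsto a^-\) sends \(U_s\) to \(U_{s^-}\).

A tree \(T\) of nodes comparable with \(s\) is \emph{large above \(s\)} if \(s\in T\) and \(\{a\mid t\conc a\in T\}\in U_t\) for all \(t\in T\) extending \(s\). A subset of \(\Omega\) is \emph{large above \(s\)} if it contains \([T]\) for such a tree. \emph{Large} means large above \(\emptyset\).
\end{definition}

The sets which are large above \(s\) form a proper filter. Parts (1) and (2) of the next lemma are standard in ultra-Ramsey theory \cite[Chapter 7]{To}; we include the proof.

\begin{lemma}\label{lem:large}
Fix a coherent system.
\begin{enumerate}[(1)]
\item For every Borel \(A\subseteq\Omega\) and every node \(s\), either \(A\) or its complement is large above \(s\).
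\item Every Borel \(p\colon\Omega\to\omega\) is continuous on \([T]\) for some large tree \(T\).
\item If \(A\) is large, so is \(\bigcap_{k\in\omega}S^{-k}(A)\).
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a fusion principle. Suppose that \(T\) is large above \(s\), and that each \(A_n\) is large above every \(t\in T\) extending \(s\). Then \(\bigcap_nA_n\) is large above \(s\). To see this, for each such \(t\) pick a tree \(T_t\) witnessing that \(A_{\lh(t)-\lh(s)}\) is large above \(t\). Keep those \(t'\in T\) which belong to \(T_t\) whenever \(s\subseteq t\subseteq t'\). At each node this imposes finitely many conditions, each holding almost everywhere.

(1) The sets with the stated property are closed under complements. Suppose that \(A\) is not large above \(s\). If \(A\) is large above \(t\conc a\) for \(U_t\)-almost all \(a\), then it is large above \(t\). Hence there is a tree \(T\), large above \(s\), such that \(A\) is large above no \(t\in T\) extending \(s\). If \(A\) is open, then \([T]\cap A=\emptyset\). If \(A\) is a union of sets \(A_n\) having the property, then the complement of each \(A_n\) is large above every such \(t\), so the complement of \(A\) is large above \(s\) by fusion.

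(2) Call \(t\) \emph{settled} if some \(p^{-1}(m)\) is large above \(t\). If a large tree had no settled node, then by (1) and fusion the empty set \(\bigcap_m\{x\mid p(x)\neq m\}\) would be large. So by (1) there is a large tree each of whose branches meets a settled node. Above each minimal settled node, intersect it with a tree witnessing that the node is settled.

(3) If \(T\) is large, then so is \(T'=\{\emptyset\}\cup\{s\neq\emptyset\mid s^-\in T\}\), by coherence, and \([T']=S^{-1}[T]\). The \(k\)-th iterate of this operation contains all nodes of length at most \(k\). Therefore the intersection of all the iterates is large.
\end{proof}

The next theorem says that \(p(x)\) can be computed from \(p(Sx)\) and one entry of the first row of \(x\), which is the row that \(Sx\) does not see.

\begin{theorem}[\(\mathsf{CH}\)]\label{th:guess}
There are a coherent system and functions \(e_m\colon\omega\to\{0,\dots,m\}\), for \(m\in\omega\), with the following property. Let \(p\colon\Omega\to\omega\) be Borel, and let \(N\) be a function from nodes to \(\omega\) which vanishes on nodes of length \(1\). Then for a large set of \(x\) there is \(j\geq1\) such that, with \(m=p(Sx)\) and \(h=x_j(0)\),
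\[
N(x\res j)\leq m<h\qquad\text{and}\qquad e_m(h)=p(x).
\]
\end{theorem}

If \(p\) depends only on \(x_0\), this is essentially a hat puzzle. Choose a representative in each class of functions modulo \(U_\emptyset\), and let player \(a\) announce the value at \(a\) of the representative of \(p\). Almost all players are right. In general, however, \(p(x)\) depends on the very entries which carry the guesses. We remove this circularity with a well-order of all possible descriptions of \(p\). The guess attached to a description is independent of all earlier descriptions, and the shift turns out to move weakly upward in the well-order.

\begin{proof}
Let \((\Nm_j)_{j\in\omega}\) be the smallest sets such that \(\Nm_j\) contains all natural numbers and all functions from \(\pre{j+1}{\omega}\) to \(\Nm_{j+1}\). The elements of \(\Nm=\bigcup_j\Nm_j\) are called \emph{names}, and the natural numbers are called \emph{atoms}. For an atom \(m\) and any column \(a\) we put \(m(a)=m\).

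Names are hereditarily countable, so \(|\Nm|=\aleph_1\). Fix a well-order \(\preceq\) of \(\Nm\) with countable proper initial segments, which begins with the atoms in their usual order and satisfies
\begin{equation}\label{eq:child}
\gamma(a)\preceq\gamma\quad\text{whenever \(\gamma(a)\) is defined.}
\end{equation}
To obtain one, write \(\Nm\) as an increasing \(\omega_1\)-union of countable sets closed under \(\gamma\mapsto\gamma(a)\), starting with \(\omega\). Order names by first appearance, then by set-theoretic rank, and break ties by any well-order.

\begin{claim}\label{cl:indep}
There are functions \(e_\gamma\colon\omega\to\{\delta\mid\delta\preceq\gamma\}\), for \(\gamma\in\Nm\), with the following property. Let \(\gamma_1,\dots,\gamma_n\) be distinct names, \(j\geq 1\), \(b\in\pre{j}{\omega}\), and let \(\delta_i\in\Nm_j\) satisfy \(\delta_i\preceq\gamma_i\). Then the set
\begin{equation}\label{eq:indep}
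\{h\in\omega\mid e_{\gamma_i}(h)=\delta_i(h\conc b)\text{ for }i=1,\dots,n\}
\end{equation}
is infinite.
\end{claim}

\begin{proof}[Proof of the Claim]
We define \(e_\gamma\) by recursion along \(\preceq\). There are countably many sets \(X\) of the form \eqref{eq:indep} with all \(\gamma_i\prec\gamma\), counting \(X=\omega\) for \(n=0\), and they are infinite by the inductive hypothesis. There are also countably many pairs \((\delta,b)\) with \(\delta\preceq\gamma\) and \(\delta\in\Nm_{\lh(b)}\). Choose pairwise disjoint infinite sets \(X_{\delta,b}\subseteq X\), one for each triple \((X,\delta,b)\). Put \(e_\gamma(h)=\delta(h\conc b)\) for \(h\in X_{\delta,b}\), and \(e_\gamma(h)=0\) elsewhere. By \eqref{eq:child}, \(e_\gamma(h)\preceq\gamma\).
\end{proof}

In particular, for an atom \(m\) the function \(e_m\) takes values in \(\{0,\dots,m\}\). For a node \(s\) of length \(j\geq1\) and \(\gamma\in\Nm_{j-1}\), define the \emph{guess}
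\[
\Gamma_s(\gamma)=
\begin{cases}
\gamma(s_0)&\text{if }j=1,\\
e_\gamma(s_{j-1}(0))&\text{if }j\geq2.
\end{cases}
\]

We now construct the ultrafilters by recursion on the length of nodes. Let \(U_\emptyset\) be any nonprincipal ultrafilter. Once \(U_t\) is defined, call \(\gamma,\gamma'\in\Nm_{\lh(t)}\) \emph{\(t\)-equivalent} if \(\gamma(b)=\gamma'(b)\) for \(U_t\)-almost all \(b\). Fix a set \(R_t\) which contains exactly one name from each class and contains all atoms.

Let \(s\) have length \(j\geq1\) and put \(t=s^-\). We take for \(U_s\) an ultrafilter containing the following sets:
\begin{enumerate}[(i)]
\item \(\{h\conc b\mid b\in B\text{ and }h>\varphi(b)\}\), for all \(B\in U_t\) and \(\varphi\colon\pre{j}{\omega}\to\omega\);
\item \(\{h\conc b\mid e_{\gamma(b)}(h)=\delta(h\conc b)\}\), for all \(\gamma\in R_t\) such that \(\delta=\Gamma_s(\gamma)\) belongs to \(\Nm_j\) and \(\delta\preceq\gamma(b)\) for \(U_t\)-almost all \(b\).
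\end{enumerate}
These sets have the finite intersection property. Indeed, let \(\gamma_1,\dots,\gamma_n\in R_t\) be distinct names as in (ii), with guesses \(\delta_1,\dots,\delta_n\). For \(U_t\)-almost all \(b\), the names \(\gamma_i(b)\) are distinct and \(\delta_i\preceq\gamma_i(b)\). For each such \(b\), Claim~\ref{cl:indep} provides arbitrarily large \(h\) meeting all \(n\) requirements. By (i), the system is coherent.

Now let \(p\) and \(N\) be given.

\begin{claim}\label{cl:names}
There are a large tree \(T\) and names \(c_t\in R_t\), for \(t\in T\), such that \(c_{t\conc a}=c_t(a)\) whenever \(t\conc a\in T\), and such that for each \(x\in[T]\) we have \(c_{x\res j}=p(x)\) for all sufficiently large \(j\).
\end{claim}

\begin{proof}[Proof of the Claim]
Let \(p\) be continuous on \([T_0]\), with \(T_0\) large. If \(t\in T_0\) and \(p\) is constant on \([T_0]\cap\Nb_t\), let \(c_t\) be that constant. The other nodes of \(T_0\) form a well-founded tree. For them, recursively let \(c_t\) be the element of \(R_t\) which is \(t\)-equivalent to \(a\mapsto c_{t\conc a}\), using the value \(0\) when \(t\conc a\notin T_0\). In both cases \(c_t(a)=c_{t\conc a}\) for \(U_t\)-almost all \(a\). Discard the other successors.
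\end{proof}

For \(x\in[T]\), the sequence \((c_{x\res j})_j\) is \(\preceq\)-nonincreasing by \eqref{eq:child}. As soon as it reaches an atom, that atom is \(p(x)\).

\begin{claim}\label{cl:up}
For a large set of \(x\), both \(x\) and \(Sx\) are in \([T]\), and \(c_{x\res j}\preceq c_{(Sx)\res j}\) for all \(j\).
\end{claim}

\begin{proof}[Proof of the Claim]
The condition is Borel, and \([T]\cap S^{-1}[T]\) is large. So if the claim fails, then on a large Borel set there is a least \(j(x)\) with \(c_{x\res j(x)}\succ c_{(Sx)\res j(x)}\). The inequality \(j(x)>j(Sx)\) cannot hold on a large set, since Lemma~\ref{lem:large}(3) would then give an infinite descending sequence of natural numbers. Hence \(j(x)\leq j(Sx)\) on a large set, and there
\[
c_{x\res j(x)}\succ c_{(Sx)\res j(x)}\succeq c_{(Sx)\res j(Sx)}.
\]
Lemma~\ref{lem:large}(3) now gives an infinite \(\prec\)-descending sequence, a contradiction.
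\end{proof}

Let \(T'\) be a large tree whose branches are as in Claim~\ref{cl:up}. If \(s\neq\emptyset\) and \(s\conc a\in T'\), then \(c_s\preceq c_{s^-\conc a^-}=c_{s^-}(a^-)\). By coherence, for every nonempty \(s\in T'\),
\begin{equation}\label{eq:up}
c_s\preceq c_{s^-}(b)\quad\text{for \(U_{s^-}\)-almost all }b.
\end{equation}

We thin out \(T'\), level by level, to a large tree \(T''\) all of whose nonempty nodes satisfy
\begin{equation}\label{eq:right}
\Gamma_s(c_{s^-})=c_s.
\end{equation}
For nodes of length \(1\) this is the equation \(c_\emptyset(a)=c_{\langle a\rangle}\). Suppose that \(s\) has been kept and satisfies \eqref{eq:right}, and put \(\gamma=c_{s^-}\in R_{s^-}\). Keep those successors \(s\conc a\in T'\), with \(a=h\conc b\), for which:
\begin{enumerate}[(a)]
\item \(e_{\gamma(b)}(h)=c_s(a)\);
\item if \(\gamma(b)\) is an atom, then \(\gamma(b)<h\);
\item if \(\gamma(b)\) is an atom and \(\gamma\) is not, then \(\gamma(b)\geq N(s)\).
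\end{enumerate}
Each condition holds for \(U_s\)-almost all \(a\). For (a), this follows from (ii), \eqref{eq:up} and \eqref{eq:right}. For (b), it follows from (i). For (c), note that an element of \(R_{s^-}\) which is not an atom is not equivalent to any atom. Finally, (a) is precisely \eqref{eq:right} for \(s\conc a\).

Let \(x\in[T'']\), and let \(j\geq1\) be least such that \(c_{(Sx)\res j}\) is an atom. This atom is \(m=p(Sx)\). Apply (a)--(c) with \(s=x\res j\) and \(a=x_j\), so that \(\gamma(b)=m\) and \(h=x_j(0)\). By (a), \(c_{x\res(j+1)}=e_m(h)\) is an atom, hence equals \(p(x)\). By (b), \(m<h\). If \(j\geq2\), then \(m\geq N(s)\) by (c), and if \(j=1\) then \(N(s)=0\).
\end{proof}

\section{Discrete ranges}\label{sec:discrete}

\begin{theorem}\label{th:main}
The Borel functions from \(\B\) to \(\omega\) are better-quasi-ordered by \(\leq^*\).
\end{theorem}

\begin{proof}
Suppose that \(Z\mapsto f_Z\) is locally constant and \(f_Z\nleq^* f_{Z^-}\) for all \(Z\). This map is coded by a real, and the assumption on it quantifies only over reals. Collapsing \(2^{\aleph_0}\) to \(\aleph_1\) with countable conditions adds no reals, so we may assume \(\mathsf{CH}\). Fix a coherent system and functions \(e_m\) as in Theorem~\ref{th:guess}. By Lemma~\ref{lem:game}, fix a winning strategy for I in \(G(f,g)\) for each pair \((f,g)\) of the form \((f_Z,f_{Z^-})\).

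Call a node, or an element of \(\Omega\), \emph{increasing} if the last entries of its columns form a strictly increasing sequence. The increasing elements form a closed set \(\Omega^+\) with \(S(\Omega^+)\subseteq\Omega^+\). This set is large, because the last entry sends every \(U_s\) to \(U_\emptyset\). For \(x\in\Omega^+\), let \(Z(x)\) be the set of last entries and put \(f_x=f_{Z(x)}\). Then \(Z(Sx)=Z(x)^-\). Call an increasing node \(s\) \emph{ready} if the pair \((f_x,f_{Sx})\) is the same for all \(x\in\Omega^+\cap\Nb_s\). Every \(x\in\Omega^+\) has a ready initial segment.

For a finite regressive sequence \(r\) and \(h\in\omega\), let \(r*h\) be the extension of \(r\) of length \(\max\{\lh(r)+1,h\}\) whose value at each \(m\geq\lh(r)\) is \(e_m(h)\). It is again regressive.

By recursion on length, we attach to each increasing node \(s\) a finite regressive sequence \(r_s\) and a finite list of completed rounds of the game. Let \(u_s\) be the sequence of numbers played by I in these rounds. If \(\lh(s)\leq1\), then \(r_s=\emptyset\) and there are no rounds. Now let \(s'=s\conc a\) with \(s\neq\emptyset\), put \(h=a(0)\), and suppose that \(k\) rounds are attached to \(s\).
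\begin{itemize}
\item If \(s'\) is ready and \(\lh(u_{(s')^-})\geq k\), add one round. Player II plays \(r_s*h\) and, if \(k>0\), the number \(u_{(s')^-}(k-1)\). Player I replies by the fixed strategy for the pair determined by \(s'\), and \(r_{s'}\) is the sequence played by I.
\item Otherwise add no round, and put \(r_{s'}=r_s*h\).
\end{itemize}
In both cases \(r_s*h\subseteq r_{s'}\), and all moves are legal.

By induction on \(k\), simultaneously for all \(x\in\Omega^+\), round \(k\) is eventually played along \(x\). Put \(u(x)=\bigcup_ju_{x\res j}\) and \(\tau_x=\bigcup_jr_{x\res j}\). The rounds along \(x\) form a run of \(G(f_x,f_{Sx})\) in which I follows a winning strategy and plays \(u(x)\), II plays \(u(Sx)\), and the regressive function produced is \(\tau_x\).

Define \(p(x)=f_x(u(x))\) on \(\Omega^+\), and \(p(x)=0\) elsewhere. Since \(u\) is continuous, \(p\) is Borel. Since I wins each of these runs,
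\begin{equation}\label{eq:bad}
p(x)\neq\tau_x(p(Sx))\quad\text{for all }x\in\Omega^+.
\end{equation}
Apply Theorem~\ref{th:guess} to \(p\), with \(N(s)=\lh(r_s)\) for increasing \(s\) and \(N(s)=0\) otherwise. We obtain \(x\in\Omega^+\) and \(j\geq1\) such that \(m=p(Sx)\) and \(h=x_j(0)\) satisfy \(\lh(r_{x\res j})\leq m<h\) and \(e_m(h)=p(x)\). Then
\[
\tau_x(m)=(r_{x\res j}*h)(m)=e_m(h)=p(x),
\]
contradicting \eqref{eq:bad}.
\end{proof}

\begin{corollary}\label{cor:discrete}
Let \(Y\) be a countable discrete space.
\begin{enumerate}[(1)]
\item For every class of reductions \(\F\supseteq\Li\), the Borel functions from \(\B\) to \(Y\) are better-quasi-ordered by \(\leq_\F\).
\item The Borel functions from Borel subspaces of \(\B\) to \(Y\) are better-quasi-ordered by \(\leq_\W\) and by \(\leq_\Wei\).
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume \(Y=\omega\). Part (1) holds because \(\leq_\F\) contains \(\leq^*\). For (2), given \(f\colon X\to\omega\), let \(\bar f\) equal \(f+1\) on \(X\) and \(0\) on \(\B\setminus X\). Suppose that \(\bar f=\tau\circ\bar g\circ\sigma\) with \(\tau\) regressive. Then \(\tau(0)=0\), so \(\sigma\) maps the domain of \(f\) into that of \(g\), and its restriction witnesses \(f\leq_\W g\).
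\end{proof}

\section{Non-discrete ranges}\label{sec:nondiscrete}

We now show that a single convergent sequence in the range destroys Corollary~\ref{cor:discrete}. Continuity of \(\tau\) at the limit point forces a reduction to respect, roughly, the order of the values. A second order is given by the succession in which values appear near a discontinuity, and two orders make a permutation.

A permutation \(\pi\) of \(\{1,\dots,k\}\) is a \emph{pattern} of a permutation \(\rho\) if some subsequence of \(\rho(1),\rho(2),\dots\) is in the same relative order as \(\pi(1),\dots,\pi(k)\). There is an infinite family of finite permutations none of which is a pattern of another (see \cite{SB}). Fix such permutations \(\pi_t\), for \(t\in\omega\), of lengths \(k_0<k_1<\dotsb\).

Let \(\Lambda\) be a set disjoint from \(\omega\), whose elements we call \emph{tokens}, partitioned into nonempty finite \emph{blocks} \(\Lambda_t\), \(t\in\omega\). Every non-discrete metrizable space contains a copy of the one-point compactification
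\[
Y_0=\omega\cup\Lambda\cup\{\infty\},
\]
so it suffices to consider functions into \(Y_0\).

Let \(D\) consist of \(\C\) together with all sequences \(s\conc\ell\conc v\), where \(\ell\in\Lambda_t\) for some \(t\), the string \(s\in\pre{<\omega}{2}\) has exactly \(k_t\) ones, and \(v\in\C\). It is the body of a finitely branching perfect tree, so it is a Cantor space. For such \(s\) and \(\ell\), let \(n_1<\dots<n_k\) be the positions of the ones in \(s\), put \(\pi=\pi_t\), and define the word
\[
w(s,\ell)=(\infty,\ell)^{\lh(s)}\,(\infty,n_{\pi(1)})^{n_{\pi(1)}}\dotsm(\infty,n_{\pi(k)})^{n_{\pi(k)}},
\]
where exponents denote repetition. Consecutive letters are distinct, \(\ell\) is the only token in the word, and a number \(n\) occurs at most \(n\) times. For a word \(w=(w_0,\dots,w_L)\) and \(v\in\C\), put \(\chi_w(v)=w_i\), where \(i\) is the minimum of \(L\) and the number of ones in \(v\). We call \(i\) the \emph{position} of \(v\); it is lower semicontinuous in \(v\).

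\begin{definition}
Let \(X\) be a nonempty zero-dimensional Polish space and \(P=(P_\ell)_{\ell\in\Lambda}\) a family of clopen subsets of \(X\). Define \(F_P\colon X\times D\to Y_0\) by
\[
F_P(z,u)=
\begin{cases}
\chi_{w(s,\ell)}(v)&\text{if }u=s\conc\ell\conc v\text{ and }z\in P_\ell,\\
\infty&\text{otherwise.}
\end{cases}
\]
The \emph{cells} of \(F_P\) are the clopen sets \(P_\ell\times\Nb_{s\conc\ell}\), with word \(w(s,\ell)\), and \((X\setminus P_\ell)\times\Nb_{s\conc\ell}\), with word \((\infty)\).
\end{definition}

The cells partition the complement of \(X\times\C\). All fibers of \(F_P\) are \(F_\sigma\), so \(F_P\) is of Baire class \(1\).

\begin{lemma}\label{lem:pattern}
Let \(\sigma\) witness \(F_P\leq_\Wei F_Q\), and let \(\varphi(z)\) be the first coordinate of \(\sigma(z,\vec0)\). If \(\ell\in\Lambda_t\) and \(z\in P_\ell\), then there is \(\ell'\in\Lambda_t\) such that \(\varphi(z)\in Q_{\ell'}\), and such that \(F_P=\ell\) and \(F_Q\circ\sigma=\ell'\) at some common point.
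\end{lemma}

\begin{proof}
Put \(f(u)=F_P(z,u)\), \(g(u)=F_Q(\sigma(z,u))\), \(k=k_t\) and \(\pi=\pi_t\). By the definition of \(\leq_\Wei\),
\begin{equation}\label{eq:wei}
\text{if \(u_n\to u\) and \(g(u_n)\to g(u)\), then \(f(u_n)\to f(u)\).}
\end{equation}

\begin{claim}\label{cl:word}
Let \(w(s,\ell)=(w_0,\dots,w_L)\). There are \(u_1,\dots,u_L\in\Nb_{s\conc\ell}\) with \(f(u_i)=w_i\) such that the points \(\sigma(z,u_i)\) lie in one cell of \(F_Q\) and have strictly increasing positions in it. Moreover, \(g(u_i)=g(u_j)\) implies \(w_i=w_j\).
\end{claim}

\begin{proof}[Proof of the Claim]
On \(\Nb_{s\conc\ell}\) the function \(f\) takes finitely many values. So by \eqref{eq:wei}, each point \(u\) of this set has an open neighborhood on which \(g(u')=g(u)\) implies \(f(u')=f(u)\). Let \(u_0=s\conc\ell\conc\vec0\). Obtain \(u_{i+1}\) from \(u_i\) by changing a sufficiently late \(0\) into a \(1\), staying within these neighborhoods of \(u_0,\dots,u_i\). This secures the last assertion, and gives \(g(u_{i+1})\neq g(u_i)\).

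If \(\sigma(z,u_0)\) lies in a cell, we can keep \(\sigma(z,u_1)\) in it. Otherwise \(g(u_0)=\infty\), so \(g(u_1)\neq\infty\), and again \(\sigma(z,u_1)\) lies in a cell. We can keep the later images in this cell, with nondecreasing positions by lower semicontinuity. Consecutive positions differ because the values of \(g\) do.
\end{proof}

Let \(x\in\C\) have at most \(k\) ones. Every neighborhood of \(x\) contains sets \(\Nb_{s\conc\ell}\) with \(w(s,\ell)\) arbitrarily long, so by the claim \(\sigma(z,x)\) lies in no cell. Thus \(g(x)=\infty=f(x)\). By \eqref{eq:wei}, for each \(y\neq\infty\) there are a neighborhood \(O\) of \(x\) and \(M\in\omega\) such that
\begin{equation}\label{eq:window}
\text{if \(u\in O\) and \(f(u)=y\), then \(g(u)\in\Lambda\cup\{0,\dots,M\}\).}
\end{equation}

We choose \(n_1<\dots<n_k\) recursively, writing \(x_i\) for the characteristic function of \(\{n_1,\dots,n_i\}\). Given \(x_i\), take \(O_i\) and \(M_i\) as in \eqref{eq:window}, with \(y=\ell\) if \(i=0\) and \(y=n_i\) otherwise. Arrange that \(M_i\geq M_{i-1}\) for \(i>0\). Arrange also that, for \(u\in O_0\), the first coordinate of \(\sigma(z,u)\) belongs to the same sets \(Q_{\ell'}\), \(\ell'\in\Lambda_t\), as \(\varphi(z)\). If \(i<k\), choose \(n_{i+1}>M_i^2\) so large that \(\Nb_{x_i\res n_{i+1}}\subseteq O_i\). Finally, let \(s=x_k\res n\), where \(n>n_k\) is so large that \(\Nb_s\subseteq O_k\). Then \(\Nb_s\) is contained in every \(O_i\).

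Apply Claim~\ref{cl:word} to \(w(s,\ell)\), and let \(w'\) be the word of the resulting cell. The numbers up to \(M\) fill at most \(M^2\) positions of \(w'\). The token \(\ell\) occurs \(\lh(s)>M_0^2\) times in \(w(s,\ell)\), so by \eqref{eq:window} one of its occurrences is sent to a token \(\ell'\). Hence the cell is \(Q_{\ell'}\times\Nb_{s'\conc\ell'}\) for some \(s'\), and \(w'=w(s',\ell')\). Let \(\ell'\in\Lambda_{t'}\).

By the last assertion of the claim, no occurrence of \(n_i\) is sent to \(\ell'\), which is the only token in \(w'\). So all \(n_i>M_{i-1}^2\) occurrences of \(n_i\) are sent to numbers at most \(M_i\), and one of them is sent to a number \(m_i\) with \(M_{i-1}<m_i\leq M_i\). Thus \(m_1<\dots<m_k\), and \(m_{\pi(1)},\dots,m_{\pi(k)}\) occur in this order in \(w'\). Therefore \(\pi_t\) is a pattern of \(\pi_{t'}\), and so \(t'=t\). By the choice of \(O_0\), we have \(\varphi(z)\in Q_{\ell'}\).
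\end{proof}

Write \(P\trianglelefteq Q\) if there are a continuous \(\varphi\colon X\to X\) and a permutation \(\theta\) of \(\Lambda\), preserving each block, such that \(\varphi(P_\ell)\subseteq Q_{\theta(\ell)}\) for all \(\ell\).

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[(1)]
\item If \(P\trianglelefteq Q\), then \(F_P\leq_\W F_Q\).
\item If every \(P_\ell\) is nonempty and \(F_P\leq_\W F_Q\), then \(P\trianglelefteq Q\).
\item If every block is a singleton and \(F_P\leq_\Wei F_Q\), then \(P\trianglelefteq Q\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put \(\sigma(z,u)=(\varphi(z),u')\), where \(u'=u\) for \(u\in\C\). For \(u=s\conc\ell\conc v\), let \(u'=s\conc\theta(\ell)\conc v\) if \(z\in P_\ell\), and \(u'=s\conc\vec0\) otherwise. This map is continuous. Let \(\tau\) be \(\theta^{-1}\) on \(\Lambda\) and the identity on the rest of \(Y_0\).

(2) Let \(F_P=\tau\circ F_Q\circ\sigma\). By Lemma~\ref{lem:pattern}, each \(\ell\in\Lambda_t\) equals \(\tau(\ell')\) for some \(\ell'\in\Lambda_t\). Since \(\Lambda_t\) is finite, \(\tau\) permutes it. Hence the token \(\ell'\) given by the lemma depends only on \(\ell\), not on \(z\), and we call it \(\theta(\ell)\).

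(3) This is immediate from Lemma~\ref{lem:pattern}.
\end{proof}

To code a preorder by \(\trianglelefteq\), we close its witnesses under composition, in the spirit of the normal form of Louveau and Rosendal \cite{LR}.

\begin{theorem}\label{th:wild}
Let \(Y\) be a non-discrete separable metrizable space and \(R\) a preorder on \(\C\).
\begin{enumerate}[(1)]
\item \(R\) is \(\Sig^1_2\) if and only if there is a Borel family of Baire class \(1\) functions \(f_a\colon\B\to Y\) such that \(a\mathrel Rb\iff f_a\leq_\W f_b\).
\item If \(R\) is analytic, the family can be chosen so that also \(a\mathrel Rb\iff f_a\leq_\Wei f_b\).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) One direction was noted in Section~\ref{sec:definitions-borel}\label{sec:definitions-borel-use}. For the other, call a triple \(e=(a,b,w)\in(\C)^3\) an \emph{arrow} from \(a\) to \(b\). Fix a tree \(T\) such that \(a\mathrel Rb\) if and only if there is a valid arrow from \(a\) to \(b\), where \(e\) is \emph{valid} if \((e,y)\notin[T]\) for all \(y\in\B\).

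A \emph{chain} is a tuple \(p=(c_0,w_0,\dots,c_{n-1},w_{n-1})\in(\C)^{2n}\), with \(n\geq0\). Given a parameter \(a\), put \(c_n=a\). The \emph{\(a\)-start} of \(p\) is \(c_0\), and its \emph{\(a\)-arrows} are \(e_i=(c_i,c_{i+1},w_i)\) for \(i<n\). Let \(H_d\) be the finite group of functions from \((\pre{d}{2})^3\) to \(\mathbb Z/(d+1)\). Let \(\nu^a_d(p)\in H_d\) count, for each triple, the number of \(i<n\) such that \(e_i\res d\) is that triple.

The sequence \((\nu_d^a(p))_d\) determines the set of \(a\)-arrows of \(p\). Indeed, \(e\) is one of them if and only if \(\nu^a_d(p)(e\res d)\neq0\) for all sufficiently large \(d\).

As blocks we take disjoint copies of the groups \(H_d\), a singleton \(\{\alpha_q\}\) for each \(q\in\pre{<\omega}{2}\), and a singleton \(\{\beta_r\}\) for each \(r\in\pre{<\omega}{\omega}\). Let \(X\) be the topological sum of \(\Lambda\times\B\) and the space of triples \((p,m,y)\), where \(p\) is a chain, \(m\in\omega\) and \(y\in\B\). Such a triple is \emph{\(a\)-admissible} if \((e\res m,y\res m)\notin T\) for every \(a\)-arrow \(e\) of \(p\). Let \(P^a_\ell\) consist of \(\{\ell\}\times\B\) and of those \(a\)-admissible triples for which one of the following holds:
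\begin{itemize}
\item \(\ell=\alpha_q\) and \(q\) is an initial segment of the \(a\)-start of \(p\);
\item \(\ell=\beta_r\) and \(r\subseteq y\);
\item \(\ell=\nu_d^a(p)\in H_d\) for some \(d\).
\end{itemize}
Each set \(\{(a,z)\mid z\in P^a_\ell\}\) is clopen, and \(X\times D\) is homeomorphic to \(\B\). Thus the functions \(f_a=F_{P^a}\) form a Borel family. By Lemma~\ref{lem:transfer}, it remains to show that \(a\mathrel Rb\iff P^a\trianglelefteq P^b\).

Let \(e=(a,b,w)\) be valid. The least \(m_e(y)\) such that \((e\res m_e(y),y\res m_e(y))\notin T\) depends continuously on \(y\). Let \(\theta\) translate each \(H_d\) by the characteristic function of \(\{e\res d\}\), and fix the other tokens. Put
\[
\varphi(p,m,y)=(p\conc(a,w),\max\{m,m_e(y)\},y),\qquad\varphi(\ell,y)=(\theta(\ell),y).
\]
The \(b\)-arrows of \(p\conc(a,w)\) are the \(a\)-arrows of \(p\) followed by \(e\), and the start is unchanged. So \(\varphi\) and \(\theta\) witness \(P^a\trianglelefteq P^b\).

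Conversely, let \(\varphi\) and \(\theta\) witness \(P^a\trianglelefteq P^b\). For \(y\in\B\), the \(a\)-admissible triple \((\emptyset,0,y)\) belongs to \(P^a_\ell\) when \(\ell\) is \(\alpha_{a\res d}\), \(\beta_{y\res d}\), or the zero \(0_d\) of \(H_d\). Its image is therefore a \(b\)-admissible triple \((p_y,m_y,y)\), where \(p_y\) has \(b\)-start \(a\) and \(\nu_d^b(p_y)=\theta(0_d)\) for all \(d\). Hence the set of \(b\)-arrows of \(p_y\) does not depend on \(y\). By admissibility, each of these arrows \(e\) satisfies \((e,y)\notin[T]\) for every \(y\), so it is valid. Since \(R\) is a preorder, \(a\mathrel Rb\).

(2) Now let the witnesses \(w\) range over \(\B\), and fix a tree \(T\) such that \(a\mathrel Rb\iff\exists w\,(a,b,w)\in[T]\). Use only the singleton blocks \(\{\alpha_q\}\), and let \(X\) be the space of pairs \((p,y)\) with \(p\) a chain and \(y\in\B\). Put \((p,y)\in P^a_{\alpha_q}\) if \(q\) is an initial segment of the \(a\)-start of \(p\) and \(e\res\lh(q)\in T\) for every \(a\)-arrow \(e\) of \(p\).

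If \((a,b,w)\in[T]\), then appending \((a,w)\) to chains witnesses \(P^a\trianglelefteq P^b\). Conversely, a witness of \(P^a\trianglelefteq P^b\) sends \((\emptyset,\vec0)\) into \(\bigcap_dP^b_{\alpha_{a\res d}}\). This gives a chain with \(b\)-start \(a\) whose \(b\)-arrows all lie in \([T]\), so \(a\mathrel Rb\). Now apply parts (1) and (3) of Lemma~\ref{lem:transfer}.
\end{proof}

Inclusion on the subsets of \(\omega\) is a closed preorder with infinite descending chains and antichains of size \(2^{\aleph_0}\). Together with Corollary~\ref{cor:discrete}, this gives the announced dichotomy.

\begin{corollary}
Let \(Y\) be a separable metrizable space, and consider the Borel functions from \(\B\) to \(Y\) under either \(\leq_\W\) or \(\leq_\Wei\). If \(Y\) is discrete, the resulting hierarchy is a bqo, and hence good. Otherwise it is very bad, already on the functions of Baire class \(1\).
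\end{corollary}

\section{Questions and open problems}

Theorem~\ref{th:main} gives no description of the degrees. For functions with values in a fixed bqo, such a description is provided by the nested labeled forests of \cite{KM}.

\begin{question}
Is there a combinatorial description of the \(\leq_\W\)-degrees, or of the \(\leq_\Wei\)-degrees, of all Borel functions from \(\B\) to \(\omega\)?
\end{question}

Our proof uses ultrafilters and a well-order of the continuum, so it does not adapt directly to a choiceless setting.

\begin{question}
Assume \(\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}^+\). Is \(\leq^*\) a bqo on all functions from \(\B\) to \(\omega\)?
\end{question}

Finally, the functions of Section~\ref{sec:nondiscrete} are quite discontinuous, while the continuous ones are well behaved by \cite{CP}.

\begin{question}
Is \(\leq_\W\) good on the functions from \(\B\) to itself whose set of discontinuity points is finite, or closed and discrete?
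\end{question}

\begin{thebibliography}{99}

\bibitem{BGP} V. Brattka, G. Gherardi and A. Pauly, \emph{Weihrauch complexity in computable analysis}, in: Handbook of Computability and Complexity in Analysis, Springer, 2021.

\bibitem{Ca} R. Carroy, \emph{A quasi-order on continuous functions}, J. Symbolic Logic 78 (2013), 633--648.

\bibitem{CP} R. Carroy and Y. Pequignot, \emph{A well-quasi-order for continuous functions}, arXiv:2410.13150.

\bibitem{CPV} R. Carroy, Y. Pequignot and Z. Vidny\'anszky, \emph{Embeddability on functions: order and chaos}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1802.08341.

\bibitem{vEMS} F. van Engelen, A. W. Miller and J. Steel, \emph{Rigid Borel sets and better quasi-order theory}, in: Logic and Combinatorics, Contemp. Math. 65, 1987, 199--222.

\bibitem{HT} C. S. Hardin and A. D. Taylor, \emph{An introduction to infinite hat problems}, Math. Intelligencer 30 (2008), no.~4, 20--25.

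\bibitem{He} P. Hertling, \emph{Forests describing Wadge degrees and topological Weihrauch degrees of certain classes of functions and relations}, Computability 9 (2020), 249--307.

\bibitem{Ke78} A. S. Kechris, \emph{Forcing in analysis}, in: Higher Set Theory, Lecture Notes in Math. 669, Springer, 1978, 277--302.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KM} T. Kihara and A. Montalb\'an, \emph{On the structure of the Wadge degrees of bqo-valued Borel functions}, Trans. Amer. Math. Soc. 371 (2019), 7885--7923.

\bibitem{Ku} K. Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer. Math. Soc. 172 (1972), 299--306.

\bibitem{LR} A. Louveau and C. Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. 357 (2005), 4839--4866.

\bibitem{MR} L. Motto Ros, \emph{Bad Wadge-like reducibilities on the Baire space}, Fund. Math. 224 (2014); arXiv:1212.3005.

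\bibitem{MRS} L. Motto Ros and P. Schlicht, \emph{Lipschitz and uniformly continuous reducibilities on ultrametric Polish spaces}, arXiv:1302.1356.

\bibitem{Pe} Y. Pequignot, \emph{Towards better: a motivated introduction to better-quasi-orders}, EMS Surv. Math. Sci. 4 (2017), 185--218.

\bibitem{SB} D. A. Spielman and M. B\'ona, \emph{An infinite antichain of permutations}, Electron. J. Combin. 7 (2000), N2.

\bibitem{To} S. Todorcevic, \emph{Introduction to Ramsey Spaces}, Ann. of Math. Stud. 174, Princeton Univ. Press, 2010.

\end{thebibliography}

\makeatletter
\immediate\write\@auxout{\string\newlabel{sec:definitions-borel}{{2}{}}}
\makeatother

\end{document}
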